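\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\mm}{\vec m\cdot\vec m}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bf Ground States and Static Limits of\\
Source-Extended Super-Yang-Mills Theories:\\[0.2cm]
\large Global Minima for all $SU(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Taking the Seiberg-Witten solution as input, we determine which vacuum of
$\mathcal N=2$ $SU(N)$ Yang-Mills theory is selected by small constant
sources. For every $N$ we minimize the leading static potential over the whole
Coulomb branch. For supersymmetry covariant sources an identity between theta
functions proves that the infimum is reached at a multi-monopole point, which
so far has been assumed for $N>2$. For a scalar mass we prove that the origin
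is the unique global minimum, as conjectured by D'Hoker, Dumitrescu and
Nardoni. Both static limits are supersymmetric and carry a scalar condensate.
\end{abstract}

\section{Introduction}
A theory with degenerate vacua is probed by coupling it to external sources,
going to infinite volume and then removing the sources. Bergamin and Minkowski
\cite{BM} applied this method to $\mathcal N=2$ Yang-Mills theory, with the
gauge coupling promoted to a chiral source multiplet. They did not compute the
effective potential, but constrained it by symmetries and by a postulated
relaxation of the vacuum angle. They concluded that the scalar condensates
$\langle\tr C^2\rangle$ and $\langle\tr C\bar C\rangle$ vanish unless
supersymmetry is broken, and argued that it is broken. The values of the
condensates were left undetermined.

These conclusions conflict with the solution of Seiberg and Witten
\cite{SW,KLYT,AF}, whose prepotential has since been derived from the
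microscopic instanton sum \cite{NO}. That solution gives the potential induced
by small sources explicitly, and the problem is to minimize it. For $SU(2)$
there is a single modulus. This case was treated by \'Alvarez-Gaum\'e et al.\
\cite{ADKM}, by Evans, Hsu and Schwetz \cite{EHS} at non-zero vacuum angle,
and by Luty and Rattazzi \cite{LR} for general soft terms.

At higher rank two questions have, to our knowledge, remained open.
\'Alvarez-Gaum\'e and Mari\~no \cite{AM} found the potential of a real
covariant source for $SU(N)$. They supposed that its minimum lies near one of
the $N$ multi-monopole points and compared these points with each other.
Edelstein, Mari\~no and Mas \cite{EMM} added a study of the Argyres-Douglas
points of $SU(3)$. A bound valid on the whole Coulomb branch has been missing.
The second question concerns a scalar mass, whose potential is the K\"ahler
potential $K$ \cite{LR,CD}. D'Hoker, Dumitrescu and Nardoni \cite{DDN}
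conjectured that $K$ has a unique global minimum at the origin and is convex.
They gave numerical evidence for $SU(3)$ and partial results for all $N$. This
minimum is the starting point of the approach to adjoint QCD in
\cite{cascade}.

Here we solve both minimization problems for all $N\ge2$. Sections
\ref{sec:basics} and \ref{sec:source} recall the low energy theory and the
static potential. In section \ref{sec:squares} we express the covariant part
of the potential through a sum of squares on the Jacobian of the
Seiberg-Witten curve, which is the main new tool. Section \ref{sec:ground}
derives the ground states and the condensates. The classical facts on theta
functions that we need are worked out in the Appendix.

\section{Basics about the Coulomb Branch}\label{sec:basics}
The vacua of the pure $SU(N)$ theory are labelled by the polynomials
\begin{equation}
P(x)=x^N-u\,x^{N-2}-\dots ,
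\end{equation}
where $u$ is proportional to $\langle\tr C^2\rangle$ and $C$ is the adjoint
scalar. The curve $\Sigma$ and its differential are \cite{SW,KLYT,AF}
\begin{equation}
z+\frac{\Lambda^{2N}}{z}=P(x),\qquad
y=z-\frac{\Lambda^{2N}}{z},\qquad
\lambda=x\frac{\dd z}{z}=\frac{xP'\dd x}{y}.
\end{equation}
The vacuum angle is $\vartheta=\arg\Lambda^{2N}$. We call $P$ \emph{regular}
if $y^2=P^2-4\Lambda^{2N}$ has only simple zeros, so that $\Sigma$ is smooth
of genus $N-1$. For a canonical basis of cycles $\alpha_I,\beta_I$ we put
\begin{equation}
a_I=\oint_{\alpha_I}\frac{\lambda}{2\pi i},\qquad
a_{DI}=\oint_{\beta_I}\frac{\lambda}{2\pi i}
=\frac{\partial\mathcal F}{\partial a_I},\qquad
u_I=\frac{\partial u}{\partial a_I}.
\end{equation}
The period matrix is $\tau_{IJ}=\partial a_{DI}/\partial a_J$. Its imaginary
part $Y_{IJ}$ is positive definite, with inverse $Y^{IJ}$. Repeated indices
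$I,J$ are summed unless stated otherwise. Matone's relation
\cite{Matone,EMM} and dimensional analysis give
\begin{equation}\label{matone}
\Lambda\frac{\partial\mathcal F}{\partial\Lambda}=\frac{N}{\pi i}\,u,\qquad
b\equiv\frac{\Lambda}{2N}\frac{\partial u}{\partial\Lambda}\Big|_a
=\frac{2u-a_Iu_I}{2N}.
\end{equation}
The renormalized operator $g^{-2}\tr C\bar C$ is the lowest component of the
supercurrent. Its expectation value is proportional to \cite{LR,CD,cascade}
\begin{equation}
K=\frac1{2\pi}\im\,(\bar a_I\,a_{DI}).
\end{equation}

The $N$ multi-monopole points are given by Chebyshev polynomials,
\begin{equation}
P_k(x)=2\Lambda_k^N\,T_N\Bigl(\frac{x}{2\Lambda_k}\Bigr),\qquad
\Lambda_k^2=e^{2\pi ik/N}\Lambda^2,\qquad k\in\mathbb Z_N .
\end{equation}
Their neighborhood is well understood \cite{DS,DDGN}. If the $\alpha_I$ are
the vanishing cycles, the $a_I$ are holomorphic coordinates centered at $P_k$.
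With $|a|=\max_I|a_I|$ one has $K=O(|a|)$ and (no sum)
\begin{equation}\label{local}
\begin{gathered}
u=N\Lambda_k^2+O(|a|),\qquad
u_I=\pm2i\Lambda_k\sin\frac{\pi I}{N}+O(|a|),\\
Y_{IJ}=\frac{\delta_{IJ}}{2\pi}\log\Bigl|\frac{\Lambda}{a_I}\Bigr|+O(1).
\end{gathered}
\end{equation}

\section{The Source Extension and its Static Potential}\label{sec:source}
Adding a chiral multiplet $J$ to the complex coupling, as in \cite{BM,LR},
amounts to $\Lambda\to\Lambda e^{iJ}$ after rescaling $J$. The Lorentz
invariant higher components of $J$ are a complex $SU(2)_R$ triplet $\vec m$,
which contains the gaugino masses, and a complex singlet $M^2$, which couples
to $\tr C^2$. We also allow a real source $\kappa$ for $g^{-2}\tr C\bar C$.
This one is not part of $J$.

We expand $\mathcal F(A,\Lambda e^{iJ})$ in superspace and normalize $\vec m$
as in \cite{AM}. The bosonic terms without derivatives are
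\begin{equation}
\mathcal L=\frac1{4\pi}\im\bigl(\tau_{IJ}\vec D_I\cdot\vec D_J
+2\tau_{0I}\vec D_I\cdot\vec m+\tau_{00}\,\mm\bigr)-\re(M^2u)-\kappa K .
\end{equation}
The $\vec D_I$ are real auxiliary fields, and \eqref{matone} gives
$\tau_{0I}=Nu_I/\pi$ and $\tau_{00}=2iN^2b/\pi$. Eliminating $\vec D_I$ leaves
the static potential
\begin{equation}\label{V}
V=V_m+\re(M^2u)+\kappa K,\qquad
V_m=\frac{N^2}{2\pi^2}\Bigl(|\vec m|^2G-\re(\mm\,B)\Bigr),
\end{equation}
with
\begin{equation}
G=\frac1{4\pi}u_IY^{IJ}\bar u_J,\qquad B=b+\frac1{4\pi}u_IY^{IJ}u_J .
\end{equation}
For real $\vec m$, $V_m$ is the duality invariant cosmological term of
\cite{AM}.

Along a generic weak coupling ray $a\to ra$ we have $u\sim r^2$, while $G$ and
$B$ are $O(r^2/\log r)$. Hence $V$ is unbounded below if $\kappa=0$ and
$M^2\neq0$. This agrees with the classical stability condition of \cite{BM} in
the limit $g\to0$. The covariant sources that can have a ground state are thus
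described by $\vec m\in\mathbb C^3$ alone.

Our physical interpretation rests on two inputs which we do not derive. One is
the Seiberg-Witten solution. The other is the usual rule that the vacuum
energy, to leading order in the sources, is the infimum of $V$ over regular
$P$. Light charged states then matter only in a neighborhood of the singular
locus that shrinks with the sources. At the points $P_k$ the energy with
condensed monopoles was computed in \cite{AM}, and it equals the limit of
$V_m$. Results 1 to 3 below are statements about the function \eqref{V} and
their proofs use neither input.

The rotation $x\to\eta x$, $\Lambda\to\eta\Lambda$ with $|\eta|=1$ multiplies
$u$ and $B$ by $\eta^2$ and preserves $G$ and $K$. In the study of $V_m$ we
may therefore assume $\mm\ge0$. Then
\begin{align}
V_m&=\frac{N^2}{2\pi^2}\Bigl((|\vec m|^2-\mm)\,G-(\mm)\,v\Bigr),\label{Vv}\\
v&=\re B-G=\re b-\frac1{2\pi}\im u_I\,Y^{IJ}\im u_J .\label{v}
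\end{align}
The first term in \eqref{Vv} is non-negative. By \eqref{local}, $G\to0$ and
$v\to\re\Lambda_k^2$ as $P\to P_k$. We thus have to compare $v$ with
\begin{equation}
h=\max_k\re\Lambda_k^2 .
\end{equation}
Note that $h>0$, except for $N=2$ and $\re\Lambda^2=0$, where $h=0$.

\section{The Static Potential as a Sum of Squares}\label{sec:squares}
\subsection{Toda Variables}
The curve $\Sigma$ is the spectral curve of the periodic Toda chain
\cite{GKMMM,MW}, and the coupling $b$ is known to be related to theta
functions \cite{GMMM,EMM}. Those references use the theta function at one
half-period. We will use it on the whole Jacobian.

Fix a regular $P$. Let $\Theta(Z)$ be the Riemann theta function of $\tau$,
and let $\Delta$ be the integral of the normalized holomorphic differentials
between the two points of $\Sigma$ above $x=\infty$. The vector $N\Delta$ is a
period. Put
\begin{equation}
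U_I=\frac{iu_I}{2\pi},\qquad
\partial_U=U_I\frac{\partial}{\partial Z_I},\qquad
\Theta_n=\Theta(Z+n\Delta).
\end{equation}
We call $Z$ \emph{generic} if no $\Theta_n$ vanishes. The Appendix shows that
there are constants $e_0\ne0$ and $e_1$ such that, for generic $Z$,
\begin{equation}\label{cp}
c_n\equiv e_0\frac{\Theta_{n+1}\Theta_{n-1}}{\Theta_n^2}
=b+\partial_U^2\log\Theta_n,\qquad
p_n\equiv\partial_U\log\frac{\Theta_n}{\Theta_{n+1}}-e_1
\end{equation}
are $N$-periodic in $n$ and satisfy
\begin{equation}\label{lax}
\prod_nc_n=\Lambda^{2N},\qquad P(x)=\tr\,(L_N\cdots L_1),\qquad
L_n=\begin{pmatrix}x-p_n&-c_n\\1&0\end{pmatrix}.
\end{equation}
Sums and products over $n$ run over one period. The coefficient of $x^{N-1}$
gives $\sum p_n=0$. If $p_n=0$ and $c_n=\Lambda_k^2$ for all $n$, the trace
equals $P_k$.

A dot will denote the derivative along the flow $Z\to Z+itU$ with real $t$.
From \eqref{cp} we read off the Toda equations
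\begin{equation}\label{toda}
\dot c_n=ic_n(p_{n-1}-p_n),\qquad \dot p_n=i(c_n-c_{n+1}).
\end{equation}

\subsection{The Identity}
The function $\rho(Z)=|\Theta(Z)|^2\exp(-2\pi\im Z_I\,Y^{IJ}\im Z_J)$ is
smooth and periodic, so it is defined on the compact Jacobian. We write
$\rho_n=\rho(Z+n\Delta)=e^{2\varphi_n}$, which is $N$-periodic in $n$. At
generic $Z$ we have
\begin{equation}\label{three}
\ddot\varphi_n=v-\re c_n,\qquad
\dot\varphi_{n+1}-\dot\varphi_n=\im p_n,\qquad
|c_n|=|\Lambda|^2\frac{\sqrt{\rho_{n+1}\rho_{n-1}}}{\rho_n}.
\end{equation}
Indeed, direct differentiation gives
$\ddot\varphi_n=-\re\partial_U^2\log\Theta_n-2\pi\re U_I\,Y^{IJ}\re U_J$. This
is the first relation, by \eqref{v} and \eqref{cp}. The second follows from
\eqref{cp} up to an additive constant independent of $n$, and summing over $n$
shows that the constant is zero. The third follows up to a factor independent
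of $n$, which is fixed by taking the product over $n$.

By the third relation we can write
\begin{equation}\label{s}
\rho_n^2\,c_n=\Lambda^2s_n\bar s_{n-1},\qquad |s_n|^2=\rho_n\rho_{n+1},
\end{equation}
choosing the phases of the $s_n$ recursively. The recursion closes, $s_N=s_0$,
because $\prod(c_n/\Lambda^2)=1$. With the Fourier expansion
$s_n=N^{-1/2}\sum_k\hat s_ke^{2\pi ikn/N}$ and with $\Phi=\sum\rho_n^2$ we
find
\begin{equation}\label{fourier}
\sum_n\rho_n^2c_n=\sum_k|\hat s_k|^2\Lambda_k^2,\qquad
\sum_k|\hat s_k|^2=\Phi-\frac12\sum_n(\rho_n-\rho_{n+1})^2 .
\end{equation}
Thus the $N$ multi-monopole vacua appear as the $N$ Fourier modes of $s_n$.
The first relation in \eqref{three} gives
\begin{equation}
\tfrac14\ddot\Phi=\sum_n\rho_n^2(\ddot\varphi_n+4\dot\varphi_n^2)
=v\Phi-\re\sum_n\rho_n^2c_n+\sum_n\dot\rho_n^2 .
\end{equation}
Inserting \eqref{fourier} we arrive at
\begin{equation}\label{sos}
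(h-v)\Phi+\tfrac14\ddot\Phi
=\sum_n\dot\rho_n^2+\frac h2\sum_n(\rho_n-\rho_{n+1})^2
+\sum_k(h-\re\Lambda_k^2)|\hat s_k|^2 .
\end{equation}
Every term on the right is non-negative.

We integrate \eqref{sos} over the Jacobian with the translation invariant
measure. The non-generic points have measure zero and $\ddot\Phi$ integrates
to zero, so $v\le h$. Equality would force $\dot\rho_n\equiv0$, hence
$\re c_n\equiv v$, and the meromorphic functions $c_n$ would be constant. Then
\eqref{toda} and $\sum p_n=0$ would give $p_n=0$ and equal $c_n$. By
\eqref{lax} this means $P=P_k$ for some $k$, which is not regular. Therefore
\begin{equation}\label{bound}
v<h\qquad\text{for every regular }P .
\end{equation}

\section{Ground States and Condensates from the Static Potential}
\label{sec:ground}
\subsection{Covariant Sources}
The bound \eqref{bound} fixes the infimum of $V_m$. To identify the vacuum we
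must exclude that the same value is approached at another singular point, or
at infinity. Let $h>0$ and take any sequence of regular polynomials with
$v\to h$. We show that a subsequence converges to a $P_k$ with
$\re\Lambda_k^2=h$. For each member of the sequence we evaluate all quantities
at a point $Z$ where $\Phi$ is maximal, so that $\dot\Phi=0$ and
$\ddot\Phi\le0$. We pass to subsequences freely.

\subsubsection{The limit of $c_n$}
Dropping the last sum in \eqref{sos} gives an inequality between continuous
functions, which therefore holds for all $Z$. At the maximum it implies
$\sum(\rho_n-\rho_{n+1})^2/\Phi\to0$. The weights $\nu_n=\rho_n^2/\Phi$ thus
tend to $1/N$. In particular the maximum is eventually generic and \eqref{sos}
applies in full. Its first sum gives $\dot\varphi_n\to0$, and so
$\im p_n\to0$.

The vectors $s_n/\sqrt\Phi$ converge to a vector whose entries all have
modulus $N^{-1/2}$. By the last sum in \eqref{sos} this limit contains only
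modes with $\re\Lambda_k^2=h$. Either there is one such $k$, or $N\ge3$ and
there are two adjacent ones. In the second case, with amplitudes $A$ and $A'$,
the modulus $|A+A'e^{2\pi in/N}|$ is independent of $n$ only if $AA'=0$. So a
single mode survives, and \eqref{s} gives
\begin{equation}
c_n\to\Lambda_k^2\quad\text{for all }n,\qquad\re\Lambda_k^2=h .
\end{equation}

\subsubsection{The limit of $p_n$}
Suppose that $R=\max|p_n|$ stays bounded away from zero. It may tend to
infinity. In terms of $q_n=p_n/R$ and $\sigma=Rt$ the equations \eqref{toda}
read
\begin{equation}\label{scaled}
c_n'=ic_n(q_{n-1}-q_n),\qquad q_n'=iR^{-2}(c_n-c_{n+1}).
\end{equation}
We may assume that $R^{-2}$ and the initial data converge. The solutions then
exist and converge uniformly on a fixed interval $|\sigma|\le\sigma_0$. The
flow stays generic there, because $\ddot\varphi_n=v-\re c_n$ keeps $\varphi_n$
finite as long as $c_n$ is bounded.

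Keep the weights $\nu_n$ fixed at their values at $t=0$. Maximality and
Jensen's inequality give
\begin{equation}
1\ge\frac{\Phi(t)}{\Phi(0)}=\sum_n\nu_ne^{4(\varphi_n(t)-\varphi_n(0))}
\ge\exp\Bigl(4\sum_n\nu_n\bigl(\varphi_n(t)-\varphi_n(0)\bigr)\Bigr).
\end{equation}
Since $\sum\nu_n\dot\varphi_n(0)=0$, Taylor's formula and \eqref{three} turn
this into
\begin{equation}\label{jensen}
\int_0^\sigma\dd\tilde\sigma\,(\sigma-\tilde\sigma)
\Bigl(v-\sum_n\nu_n\re c_n(\tilde\sigma)\Bigr)\le0 .
\end{equation}
The inequality passes to the limiting solution, with $v=h$ and $\nu_n=1/N$.
That solution has $c_n(0)=\Lambda_k^2$ and hence $q_n'(0)=0$. The $q_n(0)$ are
real, sum to zero and have maximal modulus one, so they are not all equal.
Expanding \eqref{scaled} we obtain
\begin{equation}
h-\frac1N\sum_n\re c_n(\sigma)
=\frac{h\sigma^2}{2N}\sum_n\bigl(q_{n-1}(0)-q_n(0)\bigr)^2+O(\sigma^3).
\end{equation}
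This is positive for small $\sigma\ne0$ and contradicts \eqref{jensen}. Hence
$p_n\to0$, and \eqref{lax} shows that $P\to P_k$.

Restoring the phase of $\mm$, we have proved our main statement.

\medskip\noindent{\bf Result 1.} {\it For all $N\ge2$ and all
$\vec m\in\mathbb C^3$ the infimum of $V_m$ over the Coulomb branch is
\begin{equation}\label{energy}
\mathcal E=-\frac{N^2}{2\pi^2}\,|\mm|\,|\Lambda|^2\,
\max_k\cos\frac{\bar\vartheta+2\pi k}{N},\qquad
\bar\vartheta=\vartheta+N\arg(\mm).
\end{equation}
If $\mathcal E\ne0$, every minimizing sequence approaches the set of those
$P_k$ that maximize $\re(\mm\,\Lambda_k^2)$. This set has one element for
$\bar\vartheta\neq\pi$ and two for $\bar\vartheta=\pi$ (mod $2\pi$).}

\medskip
There are two cases with $\mathcal E=0$. The first is $\mm=0$, the familiar
mass term that preserves $\mathcal N=1$ supersymmetry \cite{SW,DS}. The second
is $N=2$ at $\bar\vartheta=\pi$.

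\subsection{The Scalar Mass}
We turn to $K$ and rotate $\Lambda$ to be positive. Two-dimensional integrals
for $K$ and its derivatives were introduced in \cite{DDN}. We use a version on
the cylinder $z=\Lambda^Ne^{t+i\psi}$. Put $w=2\Lambda^N\cosh(t+i\psi)$, let
$x_1(w),\dots,x_N(w)$ be the roots of $P(x)=w$, and define
\begin{equation}
S_P(t)=\int_0^{2\pi}\dd\psi\,\sum_j|x_j(w)|^2 .
\end{equation}

For regular $P$ we integrate $\frac i2\lambda\wedge\bar\lambda$ over the part
$|t|<T$ of $\Sigma$. The result is $2\int_0^TS_P\,\dd t$. As $\lambda$ has no
residues, we can also evaluate the integral by Stokes' theorem on the cut
surface. The cuts contribute $4\pi^2\im(\bar a_Ia_{DI})=8\pi^3K$. At large $t$
we use the coordinate $X=z^{1/N}$, in which $x=X+O(1/X)$ and
$\int\lambda=NX+\text{const}+O(1/X)$. Each of the two boundary circles
therefore contributes $\pi N^2\Lambda^2e^{2T/N}+o(1)$, and
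\begin{equation}\label{Kint}
4\pi^3K=-\pi N^2\Lambda^2
+\int_0^\infty\dd t\,\bigl(S_P(t)-2\pi N\Lambda^2e^{2t/N}\bigr).
\end{equation}
By Parseval's formula for $x(X)$ the integrand is $O(e^{-2t/N})$, locally
uniformly in $P$. Thus \eqref{Kint} extends $K$ continuously to all $P$.

Let $S_0$ and $K_0$ denote the values for $P=x^N$. We show in two steps that
$S_P(t)\ge S_0(t)$ for every $t>0$.

First let $\gamma=P(0)$. The product of the $|x_j(w)|$ is $|w-\gamma|$, so the
inequality between arithmetic and geometric means gives
\begin{equation}\label{amgm}
\sum_j|x_j(w)|^2\ge N|w-\gamma|^{2/N}.
\end{equation}
The right side is the left side for the polynomial $x^N+\gamma$. If
$P\ne x^N+\gamma$, the inequality is strict at $w=\gamma$ and hence on an open
set. In that case $K(P)>K(x^N+\gamma)$.

Next we compare $x^N+\gamma$ with $x^N$ through
\begin{equation}
D(t)=\int_0^{2\pi}\dd\psi\,\bigl(|w-\gamma|^{2/N}-|w|^{2/N}\bigr).
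\end{equation}
This function is continuous and tends to zero as $t\to\infty$, since the term
linear in $\gamma$ is odd under $w\to-w$. At fixed $t$ the point $w$ runs
along the boundary of a solid ellipse $\mathcal D_t$, symmetric about both
axes. Green's formula gives, whenever $\gamma$ is not on this boundary,
\begin{equation}
D'(t)=\frac4{N^2}\bigl(H_t(\gamma)-H_t(0)\bigr),\qquad
H_t(\gamma)=\int_{\mathcal D_t}\dd^2w\,|w-\gamma|^{2/N-2}.
\end{equation}
A horizontal chord contributes $\int_{-l}^lf(\xi-\re\gamma)\,\dd\xi$ to $H_t$,
where $f$ is even and strictly decreasing in $|\xi|$. The derivative with
respect to $\re\gamma$ is $f(l+\re\gamma)-f(l-\re\gamma)$, which is negative
for $\re\gamma>0$. Vertical chords behave in the same way. So $H_t$ decreases
strictly with $|\re\gamma|$ and with $|\im\gamma|$, a simple case of
Anderson's inequality \cite{Anderson}. For $\gamma\neq0$ it follows that
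$D'<0$ and thus $D>0$. Together with \eqref{amgm} this proves $S_P\ge S_0$,
and $K(P)>K_0$ for all $P\ne x^N$.

The same inequality controls the growth of $K$. For each $T$ it gives
\begin{equation}\label{trunc}
4\pi^3(K-K_0)\ge\int_0^T\dd t\,(S_P-S_0).
\end{equation}
If the coefficient vector of $P$ tends to infinity, so does $\max_j|x_j(w)|$,
uniformly for bounded $w$. Hence $K\to\infty$. Moreover $\sum x_j^2$ equals
$2u$ for $N\ge3$ and $2u+2w$ for $N=2$, so $S_P\ge4\pi|u|$. As $T$ in
\eqref{trunc} is arbitrary, for every $\ell>0$ there is a constant $C_\ell$
with
\begin{equation}\label{coercive}
K\ge\ell\,|u|-C_\ell .
\end{equation}

Finally, the binomial series gives
$S_0=2\pi N\Lambda^2\sum_{j\ge0}\binom{1/N}{j}^2e^{(2/N-4j)t}$. Integrating
term by term and using Dixon's summation formula we recover the value at the
origin, first computed in \cite{DDN}:
\begin{equation}\label{K0}
K_0=-\frac{N^2|\Lambda|^2}{4\pi^2}\,
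\frac{\Gamma(1+\frac1N)\,\Gamma(1-\frac1{2N})^2}
{\Gamma(1-\frac1N)\,\Gamma(1+\frac1{2N})^2}.
\end{equation}

\medskip\noindent{\bf Result 2.} {\it For all $N\ge2$ the origin $P=x^N$ is
the unique global minimum of $K$, singular points included. Every minimizing
sequence converges to it.}

\medskip
This is the first part of the conjecture of \cite{DDN}. The second part, read
as convexity in the coefficients of $P$, fails for $N\ge3$. To see this, set
$\Lambda=1$ and let $|\gamma|$ be large. We always have
$D\le2\pi|\gamma|^{2/N}$, and $D=O(|\gamma|^2e^{(2/N-2)t})$ for
$e^t\ge4|\gamma|$. Thus $K(x^N+\gamma)=O(|\gamma|^{2/N}\log|\gamma|)$. A
convex function with a strict minimum would grow at least linearly.

\subsection{Mixed Sources}
By Result 1 and \eqref{coercive} the full potential \eqref{V} is bounded below
whenever $\kappa>0$. For $\kappa<0$ it is unbounded along the weak coupling
rays of section \ref{sec:source}, again by \eqref{coercive}. We now show that
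both ground states persist when the other sources are small.

Fix $\vec m$ with $\mathcal E\neq0$, rotate to $\mm>0$, and let
$|M^2|\le\ell\kappa$ with $\ell$ fixed. The limit of $V$ at $P_k$ is
\begin{equation}
\mathcal E_k=\re\Bigl[\Bigl(NM^2-\frac{N^2}{2\pi^2}\,\mm\Bigr)
\Lambda_k^2\Bigr].
\end{equation}
If $\re\Lambda_k^2=h$, then $\re\Lambda_k\ne0$, so by \eqref{local} no
$\im u_I$ vanishes at $P_k$. The Cauchy-Schwarz inequality bounds the
quadratic form $\im u_I\,Y^{IJ}\im u_J$ from below by
$(\im u_{I_0})^2/Y_{I_0I_0}$ for any single index $I_0$. We choose the one
with $|a_{I_0}|=|a|$. Then \eqref{Vv} and \eqref{v} give, near $P_k$,
\begin{equation}
V-\mathcal E_k\ge\frac{\delta_1}{\log(|\Lambda|/|a|)}-O(|a|),
\qquad\delta_1>0,
\end{equation}
uniformly for bounded $\kappa$. We fix neighborhoods of these $P_k$ in which
the first term is at least twice the second. Outside of them Result 1 gives
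$V_m\ge\mathcal E+\delta_2$ with $\delta_2>0$, and hence
$V\ge\mathcal E+\delta_2-\kappa C_\ell$. For small $\kappa$ this exceeds
$\min_k\mathcal E_k$, which is at most $\mathcal E+N\ell\kappa|\Lambda|^2$.

In the opposite regime fix $\kappa>0$ and let $\vec m$ and $M^2$ tend to zero.
Result 1 and \eqref{coercive} give
$V\ge(\kappa-|M^2|)K-|M^2|C_1+\mathcal E$, while $V(x^N)\to\kappa K_0$. On the
set where $V\le V(x^N)$ the function $K$ therefore tends uniformly to $K_0$.
By Result 2 this set shrinks to the origin.

\medskip\noindent{\bf Result 3.} {\it The potential \eqref{V} is bounded below
if and only if $\kappa>0$ or $\kappa=M^2=0$. Given $\ell$ and $\vec m$ with
$\mathcal E\ne0$, for all sufficiently small $\kappa\ge0$ and all
$|M^2|\le\ell\kappa$ its infimum is exactly $\min_k\mathcal E_k$, and is
approached only at multi-monopole points. For fixed $\kappa>0$ and
$\vec m,M^2\to0$ it is approached only in a neighborhood of the origin that
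shrinks to a point.}

\subsection{Non-Vanishing Condensates and Unbroken Supersymmetry}
We can now remove the sources. In both cases the vacuum energy tends to zero,
so the limiting state is supersymmetric. The condensates depend on the source
through which the limit is taken:
\begin{center}
\begin{tabular}{llcc}
source & vacuum & $u\propto\langle\tr C^2\rangle$ &
$K\propto\langle g^{-2}\tr C\bar C\rangle$\\ \hline
$\vec m\to0$, $\mathcal E\ne0$ & $P_k$ of Result 1 & $N\Lambda_k^2$ & $0$\\
$\kappa\to0^+$ & origin & $0$ & $K_0<0$
\end{tabular}
\end{center}
Exactly one of the two scalar condensates survives in each limit. Within the
Seiberg-Witten solution, the covariant limiting procedure of \cite{BM} thus
gives unbroken supersymmetry together with $\langle\tr C^2\rangle\neq0$.

The opposite conclusion of \cite{BM} uses the postulate that the energy
functional does not depend on $\vartheta$. In \eqref{energy} this holds only
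if $\mm=0$. Otherwise the topological susceptibility at $\bar\vartheta=0$ is
\begin{equation}
\frac{\partial^2\mathcal E}{\partial\vartheta^2}
=\frac{|\mm|\,|\Lambda|^2}{2\pi^2}>0 ,
\end{equation}
and the condensate jumps by a phase $e^{\pm2\pi i/N}$ at $\bar\vartheta=\pi$.

\section{Summary and Conclusions}
We have minimized the leading static potential of source-extended
$\mathcal N=2$ $SU(N)$ Yang-Mills theory globally and for every $N$. Covariant
sources select a multi-monopole point. The energies of these points were known
\cite{AM}. The identity \eqref{sos} shows that no other point, including the
Argyres-Douglas points and the directions to infinity, lies lower. A scalar
mass selects the origin, which proves the minimum conjectured in \cite{DDN}
and used in \cite{cascade}. Both ground states are stable under small
admixtures of the remaining sources.

Our statements concern global minima at leading order in the sources. They do
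not exclude metastable states, and in particular we have not shown that the
origin is the only stationary point of $K$. The phase diagram for $\kappa$
comparable to $|\vec m|^2$ also remains open. Since the other simple gauge
groups are described by Toda chains as well \cite{MW}, it is natural to look
for an analogue of \eqref{sos} there.

\appendix
\section*{APPENDIX\\Theta Functions, the Toda Chain and the Coupling $b$}
The solution of the Toda chain by theta functions is classical
\cite{DT,Krichever}. Our argument depends on the precise constants in
\eqref{cp} and \eqref{lax}, so we derive these equations here.

Let $\infty_\pm$ be the points where $y\sim\pm x^N$. At both we use the
coordinate $\xi=1/x$ and evaluate all differentials with respect to it. Let
$\omega_I$ be the normalized holomorphic differentials,
$\mathcal A(p)=\int_{\infty_+}^p\omega$ the Abel map, and
$\Delta=\mathcal A(\infty_-)$. The divisor of $z$ is
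$N(\infty_--\infty_+)$, so $N\Delta$ is a period by Abel's theorem.

\subsection*{A.1\quad The Constant $b$}
Differentiating $\lambda$ with respect to $a_I$ at fixed $z$ gives
\begin{equation}
2\pi i\,\omega_I=-\frac{\partial P}{\partial a_I}\frac{\dd x}{y}
=(u_Ix^{N-2}+\dots)\frac{\dd x}{y}.
\end{equation}
Hence $\omega_I(\infty_\pm)=\pm U_I$. Let $\Omega_\pm$ be the differential
with vanishing $\alpha$-periods whose only singularity is $\dd\xi/\xi^2$ at
$\infty_\pm$. The number $\Omega=\Omega_-(\infty_+)$ is the value of the
fundamental bidifferential at $(\infty_+,\infty_-)$. Comparing poles and
$\alpha$-periods we find
\begin{equation}
-\dd x=\Omega_++\Omega_-,\qquad
\lambda=-N(\Omega_+-\Omega_-)+2\pi i\,a_I\omega_I .
\end{equation}
By the first equation the constant term of $\Omega_+$ at $\infty_+$ is
$-\Omega$. At that point $\lambda=-(N\xi^{-2}+2u+O(\xi))\dd\xi$. The constant
terms of the second equation thus give $-2u=2N\Omega-a_Iu_I$, that is
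$\Omega=-b$.

Let $E(p,q)$ be the prime form and $E_*=E(\infty_+,\infty_-)$. Fay's identity
\cite[Corollary 2.12]{Fay}, at the points $\infty_\pm$, states
\begin{equation}
\frac{\Theta(Z+\Delta)\Theta(Z-\Delta)}{E_*^2\,\Theta(Z)^2}
=\Omega+\omega_I(\infty_+)\,\omega_J(\infty_-)\,
\frac{\partial^2\log\Theta(Z)}{\partial Z_I\partial Z_J}.
\end{equation}
The right side is $-b-\partial_U^2\log\Theta$. This proves the first equation
in \eqref{cp}, with $e_0=-E_*^{-2}$. Under $n\to n+N$ the quantity
$\partial_U\log\Theta_n$ shifts by a constant independent of $n$ and $Z$, so
$c_n$ and $p_n$ are periodic.

\subsection*{A.2\quad The Transfer Matrix}
The multivalued function $e(p)=-E(p,\infty_-)/\bigl(E_*E(p,\infty_+)\bigr)$
behaves as $x(1+e_1\xi+\dots)$ at $\infty_+$, which defines $e_1$. At
$\infty_-$ it behaves as $e_0\xi$. It has no other zeros or poles. It is
invariant along $\alpha_J$ and is multiplied by $\exp(2\pi i\Delta_J)$ along
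$\beta_J$. For generic $Z$ the functions
\begin{equation}
f_n(p)=e(p)^n\,\frac{\Theta(\mathcal A(p)+Z+n\Delta)}{\Theta_n}
\end{equation}
therefore have a monodromy independent of $n$. Their expansions are
\begin{equation}
f_n=\begin{cases}
x^n\bigl(1+(ne_1+\partial_U\log\Theta_n)\xi+\dots\bigr)&\text{at }\infty_+,\\
(e_0\xi)^n\bigl(\Theta_{n+1}/\Theta_n+\dots\bigr)&\text{at }\infty_- .
\end{cases}
\end{equation}
By Riemann's theorem the remaining zeros of $f_n$ form a non-special divisor
of degree $N-1$. A meromorphic function whose poles are bounded by this
divisor is constant.

With $c_n$ and $p_n$ as in \eqref{cp}, the quotient
$(xf_n-f_{n+1}-p_nf_n-c_nf_{n-1})/f_n$ is single valued, regular at $\infty_-$
and zero at $\infty_+$. So it vanishes identically. In the same way
$f_{n+N}/(zf_n)$ equals one. Thus
\begin{equation}
f_{n+1}=(x-p_n)f_n-c_nf_{n-1},\qquad f_{n+N}=zf_n .
\end{equation}
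Consequently $(f_1,f_0)^T$ is an eigenvector of $L_N\cdots L_1$ with
eigenvalue $z$. The two points above a general $x$ supply the two distinct
eigenvalues $z$ and $\Lambda^{2N}/z$. The trace is therefore $P(x)$ and the
determinant $\prod c_n$ is $\Lambda^{2N}$, which is \eqref{lax}.

\end{document}
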